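\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[The Schroeder-Bernstein problem for $C(K)$ spaces]
{A simple $C(K)$ counterexample to the Schroeder-Bernstein problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koszmider's theorem that there are totally
disconnected compact Hausdorff spaces $K_2\subseteq K_1\subseteq K_0$, with
$K_1$ and $K_2$ clopen in $K_0$, such that $K_2$ is homeomorphic to $K_0$
while $C(K_1)$ is not isomorphic to $C(K_0)$. As in the original example,
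$K_0$ is separable and no additional axioms are used. Exotic spaces with few
operators are not needed: $K_0$ is defined explicitly from the interval
$[0,\omega_1]$ and three disjoint stationary sets. Moreover, $C(K_1)$ is
isometric to its cube and not isomorphic to its square, which answers a
question of Koszmider.
\end{abstract}

\maketitle

\section{Introduction}

We write $X\sim Y$ when the Banach spaces $X$ and $Y$ are isomorphic. Suppose
that each of them is isomorphic to a complemented subspace of the other. Pe\l
czy\'nski's decomposition method \cite{pelczynski} gives $X\sim Y$, provided
that $X\sim X^2$ and $Y\sim Y^2$. The Schroeder-Bernstein problem asked
whether this proviso can be dropped (see \cite{casazza}). Gowers
\cite{gowers} showed that it cannot, by means of the spaces of
\cite{gm1}, and further examples were given in \cite{gm2}.

Koszmider \cite{koszmider} found a counterexample among spaces of continuous
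functions. He constructed a separable totally disconnected compact space
$K_0$ with clopen subsets $K_2\subseteq K_1$ such that $K_2$ is homeomorphic
to $K_0$ and $C(K_1)\not\sim C(K_0)$. His proof starts from a space $C(K)$ on
which every operator is a multiplication plus a weakly compact operator. Such
spaces originate in \cite{few}, and the one he uses comes from a transfinite
construction in Schlackow's thesis \cite{schlackow}. He then associates a
matrix of continuous functions with each operator on $C(K_0)$, and much of
the work goes into controlling the weakly compact error terms.

Here we prove the same theorem (Theorem \ref{main}) with $[0,\omega_1]$ in
place of the space with few operators. Our matrices have scalar entries, and
they describe the operators on a closed unbounded set with no error term. All
that we quote is standard material on $\omega_1$, the Schur property of
$\ell_1$, the stability of the Fredholm index, and Seever's criterion for the
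Grothendieck property. Since our building blocks are all homeomorphic, we also
get a $C(K)$ which is isomorphic to its cube but not to its square. The
existence of such a space is left open in the introduction of
\cite{koszmider}, and we know of no earlier example.

The idea is as follows. The space $K_0$ contains an infinite sequence of pairs
of copies of $[0,\omega_1]$. Subtracting the values at $\omega_1$ from the
values at a countable ordinal $\alpha$, we obtain from $f\in C(K_0)$ a pair
$f[\alpha]=(x,y)$ of bounded sequences. We arrange that $x$, $y$ or $x-y$
belongs to $c_0$, according to which of three stationary sets contains
$\alpha$. For each operator $T$ there is one matrix $\Lambda$ such that
$(Tf)[\alpha]=\Lambda f[\alpha]$ for all $f$ and all $\alpha$ in a closed
unbounded set. This set meets all three stationary sets, so $\Lambda$ must
respect all three conditions. Consequently $\Lambda$ is a compact perturbation
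of an operator of the form $U\oplus U$, and cannot have odd index. But an
isomorphism of $C(K_0)$ onto $C(K_1)$ would give index $-1$.

Several ingredients are borrowed. Gluing a sequence of pairs of blocks at
infinity, and reaching a contradiction through the parity of an index, is the
plan of \cite{koszmider}, which in turn follows \cite{gowers}. Our Boolean
algebra is a relative of Hanf's algebra of the sets which split only finitely
many of a given sequence of pairs \cite{hanf}, and the way we pass to the cube
is also classical for Boolean algebras. Lemma \ref{oneblock} is a version of
a result on operators on $C_0[0,\omega_1)$ due to Alspach and Benyamini
\cite{ab}; see also \cite{lw} and \cite[Theorem 1.3]{kkl}. We include its
proof. Restricting endomorphisms by means of two axes and a diagonal, or by
means of disjoint stationary sets, is familiar from module theory (see
\cite{em}). The new point is to glue the blocks \emph{pointwise} rather than
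uniformly. This lets different ordinals carry different gluing conditions.

Section 2 lists the classical results, and Section 3 defines $K_0$. Section 4
contains two lemmas on families of functionals, which yield the matrix of an
operator in Section 5. The theorem is deduced in Section 6.

\section{Some classical results}

Scalars are real, operators are linear and bounded, compact spaces are
Hausdorff, and $\N=\{0,1,\dots\}$. A \emph{club} is a closed unbounded subset
of $[0,\omega_1)$. A set is \emph{stationary} if it meets every club. The
following is standard; see \cite[Chapter 8]{jech} for clubs and stationary
sets.

\begin{fact}\label{clubs}
\begin{enumerate}
\item The intersection of countably many clubs is a club.
\item If $D$ is a club and $h:\omega_1\to\omega_1$ is any function, then
$$D_h=\{\alpha\in D:\ 0<\alpha=\sup(D\cap\alpha)\ \text{ and }\
h(\beta)<\alpha\ \text{ for all }\beta<\alpha\}$$
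is a club.
\item A continuous real function on a club, or on $[0,\omega_1]$, is constant
from some countable ordinal on.
\item There are three pairwise disjoint stationary subsets of $[0,\omega_1)$.
\end{enumerate}
\end{fact}

A Banach space $Z$ is \emph{Grothendieck} if weak$^*$ convergent sequences in
$Z^*$ converge weakly.

\begin{theorem}[Seever \cite{seever}]\label{seever}
Let $L$ be the Stone space of a Boolean algebra $B$. Suppose that whenever
$a^k,b^l\in B$ satisfy $a^k\le b^l$ for all $k,l\in\N$, there is $c\in B$ with
$a^k\le c\le b^l$ for all $k,l\in\N$. Then $C(L)$ is Grothendieck.
\end{theorem}

\begin{theorem}[{\cite[Section 2.c]{lt}}]\label{fredholm}
A compact perturbation of a Fredholm operator is a Fredholm operator with the
same index.
\end{theorem}

For a countable set $I$, by a \emph{matrix} on $\ell_\infty(I)$ we mean an
operator given by $(\Lambda x)(i)=\sum_j\lambda_{ij}x(j)$, where
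$\sup_i\sum_j|\lambda_{ij}|<\infty$. Sums and products of matrices are
matrices, and a matrix is determined by its values on the unit vectors.

\begin{fact}\label{schur}
A matrix on $\ell_\infty$ which sends every $0$-$1$ sequence into $c_0$ is
compact.
\end{fact}

\begin{proof}
The $0$-$1$ sequences span a dense subspace of $\ell_\infty$, so the rows tend
to zero weakly in $\ell_1$. By Schur's theorem they tend to zero in norm.
Hence the matrix is a norm limit of matrices with finitely many nonzero rows.
\end{proof}

\section{The construction}

Fix a totally disconnected compact space $P$ which is the disjoint union of
$[0,\omega_1]$, with its order topology, and a countable dense set $N$ of
isolated points. Such a space is well known \cite{fr}. To obtain it, take
infinite sets $N_\beta\subseteq N$, $\beta<\omega_1$, which increase strictly
modulo finite sets, and let $P$ be the Stone space of the algebra generated by
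them and the finite sets. The correspondence $N_\beta\mapsto[0,\beta]$
identifies the quotient of this algebra by the finite sets with the algebra of
clopen subsets of $[0,\omega_1]$.

\begin{remark}
The points of $N$ serve only to make $K_0$ separable. Everything else works
equally well with $P=[0,\omega_1]$.
\end{remark}

Fix pairwise disjoint stationary sets $S_0,S_1,S_2$ and put
$Q=\{0,1\}\times P$. The following two-point subsets of $Q$ will be called
\emph{links}, and $\alpha$ will be called the \emph{level} of the link:
\begin{itemize}
\item $\{(0,\alpha),(0,\omega_1)\}$ for $\alpha\in S_0$,
\item $\{(1,\alpha),(1,\omega_1)\}$ for $\alpha\in S_1$,
\item $\{(0,\alpha),(1,\alpha)\}$ for $\alpha\in S_2\cup\{\omega_1\}$.
\end{itemize}
There is at most one link at each level. A set \emph{splits} a link if it
contains exactly one of its two points. For $a\subseteq\N\times Q$ we write
$a_n=\{q\in Q:(n,q)\in a\}$.

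\begin{definition}
Let $A$ be the Boolean algebra of all $a\subseteq\N\times Q$ such that every
$a_n$ is clopen in $Q$ and every link is split by $a_n$ for only finitely
many $n$. Let $K_0$ be the Stone space of $A$.
\end{definition}

We will use the following notation.
\begin{itemize}
\item $I=\N\times\{0,1\}$, so that $\N\times Q=I\times P$.
\item $P_i=\{i\}\times P$ for $i\in I$. All clopen subsets of $P_i$ are in
$A$, so we regard $P_i$ as a clopen subset of $K_0$. The union of these sets
is dense, so $K_0$ is separable.
\item $K_1=K_0\setminus P_{(0,0)}$ and $K_2=K_1\setminus P_{(0,1)}$.
\item $X=C(K_0)$. We identify it with the closed linear span of
$\{\chi_a:a\in A\}$ in $\ell_\infty(I\times P)$.
\item $X_0$ is the closed linear span of the subspaces $C(P_i)\subseteq X$.
\item For $f\in X$ and $\alpha<\omega_1$, the vector
$f[\alpha]\in\ell_\infty(I)$ is given by
$$f[\alpha](i)=f(i,\alpha)-f(i,\omega_1).$$
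We also write $f[\alpha]=(x,y)\in\ell_\infty\oplus\ell_\infty$, where
$x(n)=f[\alpha](n,0)$ and $y(n)=f[\alpha](n,1)$.
\end{itemize}
Note that $\|f[\alpha]\|\le2\|f\|$ and that each coordinate of $f[\alpha]$ is
continuous in $\alpha$. As $I$ is countable, Fact \ref{clubs}(3) shows that
$f[\alpha]=0$ for all large $\alpha$.

\begin{lemma}\label{homeo}
$K_0$ is homeomorphic to $K_2$ and to the disjoint sum $K_0\sqcup K_0$.
\end{lemma}

\begin{proof}
The map $(a_n)_n\mapsto(a_{n+1})_n$ is an isomorphism of
$\{a\in A:a_0=\emptyset\}$, the algebra of clopen subsets of $K_2$, onto $A$.
The map $(a_n)_n\mapsto((a_{2n})_n,(a_{2n+1})_n)$ is an isomorphism of $A$
onto $A\times A$.
\end{proof}

\begin{lemma}\label{traces}
Let $k\in\{0,1,2\}$ and $\alpha\in S_k$.
\begin{enumerate}
\item If $f\in X$ and $f[\alpha]=(x,y)$, then $c_0$ contains $x$, $y$ or
$x-y$, for $k=0,1,2$ respectively.
\item For every $0$-$1$ sequence $v$ there is $f\in X$ such that $f[\alpha]$
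equals $(0,v)$, $(v,0)$ or $(v,v)$, for $k=0,1,2$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f=\chi_a$ with $a\in A$, the sequence in question is eventually zero.
This follows from the link at level $\alpha$, together with the link at level
$\omega_1$ if $k=2$. The general case follows by linearity and density.

(2) Since $[0,\alpha)$ is countable, we can choose clopen sets
$u_n\subseteq P$ which contain $\alpha$ and miss $[\alpha+1,\omega_1]$, such
that each $\beta<\alpha$ lies in only finitely many of them. Let $J$ be
$\{1\}$, $\{0\}$ or $\{0,1\}$, for $k=0,1,2$ respectively. Put
$a_n=J\times u_n$ if $v(n)=1$, and $a_n=\emptyset$ otherwise. A link at a
level other than $\alpha$ meets only finitely many $a_n$. The link at level
$\alpha$ is never split, by the choice of $J$. So $a\in A$, and $f=\chi_a$
works.
\end{proof}

\begin{lemma}\label{quotient}
$X/X_0$ is Grothendieck.
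\end{lemma}

\begin{proof}
Let $A_0$ be the ideal of those $a\in A$ for which almost all $a_n$ are empty.
The Stone space of $A/A_0$ is $L=K_0\setminus\bigcup_iP_i$, and $X_0$ consists
of the functions vanishing on $L$. Thus $X/X_0=C(L)$, and it suffices to check
the hypothesis of Theorem \ref{seever} for $A/A_0$.

Let $a^k,b^l\in A$ satisfy $a^k\setminus b^l\in A_0$ for all $k,l$. Taking
finite unions, we may assume that $a^0\subseteq a^1\subseteq\cdots$. Choose
$\gamma<\omega_1$ such that the characteristic function of every $a^k_n$ is
constant on $\{0\}\times[\gamma,\omega_1]$ and on
$\{1\}\times[\gamma,\omega_1]$. List as $r_0,r_1,\dots$, with repetitions
allowed, the links with levels in $[0,\gamma)\cup\{\omega_1\}$. Choose
$n_0<n_1<\cdots$ such that for $n\ge n_k$ the set $a^k_n$ is included in
$b^0_n\cap\dots\cap b^k_n$ and splits none of $r_0,\dots,r_k$. Put
$$c_n=\emptyset\ \text{ for }n<n_0,\qquad
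c_n=a^k_n\ \text{ for }n_k\le n<n_{k+1}.$$
If $n\ge n_m$, then $a^m_n\subseteq c_n\subseteq b^m_n$ and $c_n$ does not
split $r_m$. By the choice of $\gamma$, the set $c_n$ can split an unlisted
link only if it splits the link at level $\omega_1$, which is listed. Hence
$c\in A$, and $a^m\le c\le b^m$ modulo $A_0$ for every $m$.
\end{proof}

\section{Long sequences of functionals}

\begin{definition}
A \emph{long sequence} on a Banach space $Z$ is a family
$(\mu_\alpha)_{\alpha\in D}$ in $Z^*$, indexed by a club $D$, such that for
each $z\in Z$ the function $\alpha\mapsto\mu_\alpha(z)$ is continuous on $D$
and is zero for all large $\alpha$.
\end{definition}

Considering a countable dense set, we see that for each separable subspace
$W\subseteq Z$
\begin{equation}\label{separable}
\mu_\alpha|W=0\quad\text{for all large }\alpha\in D.
\end{equation}

\begin{lemma}\label{oneblock}
Let $(\mu_\alpha)_{\alpha\in D}$ be a long sequence on $C(P)$. There is a
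scalar $\lambda$ such that $\mu_\alpha=\lambda(\delta_\alpha-\delta_{\omega_1})$
for all $\alpha$ in some club.
\end{lemma}

\begin{proof}
The constants and the functions vanishing on $[0,\omega_1]$ span a separable
subspace of $C(P)$. By (\ref{separable}), after removing an initial segment of
$D$ we may assume that every $\mu_\gamma$ is a measure on $[0,\omega_1]$ with
$\mu_\gamma([0,\omega_1])=0$.

Fix $\gamma\in D$. The bounded nondecreasing function
$\beta\mapsto|\mu_\gamma|([0,\beta])$ on $[0,\omega_1)$ is eventually
constant. So $\mu_\gamma([0,\beta])$ has the same value $\lambda_\gamma$ for
all large $\beta<\omega_1$. On each countable initial segment of $D$, the
function $\gamma\mapsto\lambda_\gamma$ agrees with
$\gamma\mapsto\mu_\gamma([0,\beta])$ for a single large $\beta$. It is
therefore continuous on $D$, and hence eventually constant. Removing another
initial segment, we may assume that $\lambda_\gamma=\lambda$ for all
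$\gamma\in D$.

Now choose $h:\omega_1\to\omega_1$ such that for $\gamma\in D$ and
$\beta<\omega_1$
$$\mu_\gamma([0,\beta])=0\ \text{ if }\gamma\ge h(\beta),\qquad
\mu_\gamma([0,\beta])=\lambda\ \text{ if }\beta\ge h(\gamma).$$
Let $\alpha\in D_h$. If $\beta<\alpha$, then $\mu_\alpha([0,\beta])=0$. If
$\alpha\le\beta<\omega_1$, then $\mu_\gamma([0,\beta])=\lambda$ for all
$\gamma\in D\cap\alpha$, and so $\mu_\alpha([0,\beta])=\lambda$ by continuity.
Thus $\mu_\alpha$ and $\lambda(\delta_\alpha-\delta_{\omega_1})$ agree on all
the functions $\chi_{[0,\beta]}$, $\beta\le\omega_1$. These span a dense
subspace of $C[0,\omega_1]$.
\end{proof}

\begin{lemma}\label{vanishing}
Let $(\mu_\alpha)_{\alpha\in D}$ be a long sequence on a Grothendieck space
$Z$. Then $\mu_\alpha=0$ for all $\alpha$ in some club.
\end{lemma}

\begin{proof}
For $\beta<\omega_1$ let $E_\beta$ be the linear span of
$\{\mu_\gamma:\gamma\in D,\ \gamma\le\beta\}$. As $E_\beta$ is separable,
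there is a separable subspace $W_\beta\subseteq Z$ such that
$\|\mu|W_\beta\|=\|\mu\|$ for all $\mu\in E_\beta$. By (\ref{separable}),
choose $h(\beta)<\omega_1$ such that $\mu_\gamma|W_\beta=0$ for all
$\gamma\in D$ with $\gamma\ge h(\beta)$.

Let $\alpha\in D_h$. For $\beta<\alpha$ and $\mu\in E_\beta$ we have
$\|\mu\|=\|(\mu-\mu_\alpha)|W_\beta\|\le\|\mu-\mu_\alpha\|$, and hence
$$\|\mu_\alpha\|\le2\|\mu-\mu_\alpha\|.$$
Take $\gamma_n\in D\cap\alpha$ increasing to $\alpha$. Then
$\mu_{\gamma_n}\to\mu_\alpha$ in the weak$^*$ topology, and so weakly. Thus
$\mu_\alpha$ is in the norm closure of the subspace
$\bigcup_{\beta<\alpha}E_\beta$, and the inequality gives $\mu_\alpha=0$.
\end{proof}

\section{The scalar matrix of an operator}

\begin{proposition}\label{matrix}
For every operator $T:X\to X$ there are a matrix $\Lambda_T$ on
$\ell_\infty(I)$ and a club $D_T$ such that
$$(Tf)[\alpha]=\Lambda_T\big(f[\alpha]\big)
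\qquad\text{for all }f\in X\text{ and }\alpha\in D_T.$$
\end{proposition}

\begin{proof}
Fix $i\in I$. The functionals $\mu_\alpha(f)=(Tf)[\alpha](i)$,
$\alpha<\omega_1$, form a long sequence on $X$, and
$\|\mu_\alpha\|\le2\|T\|$. Apply Lemma \ref{oneblock} to its restriction to
each $C(P_j)$, and intersect the resulting clubs. We get scalars
$\lambda_{ij}$ and a club $D$ such that
$$\mu_\alpha(f)=\lambda_{ij}f[\alpha](j)
\qquad\text{for }\alpha\in D,\ j\in I,\ f\in C(P_j).$$
Take $\alpha\in D$ and a clopen $u\subseteq P$ with $\alpha\in u$ and
$\omega_1\notin u$. Evaluating $\mu_\alpha$ at finite sums
$\sum_j\pm\chi_{\{j\}\times u}$, we obtain $\sum_j|\lambda_{ij}|\le2\|T\|$.
Consequently the series in
$$\nu_\alpha(f)=\mu_\alpha(f)-\sum_{j\in I}\lambda_{ij}f[\alpha](j)$$
converges uniformly in $\alpha$, and $(\nu_\alpha)_{\alpha\in D}$ is a long
sequence on $X$. Its terms vanish on every $C(P_j)$, so it defines a long
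sequence on $X/X_0$. By Lemmas \ref{quotient} and \ref{vanishing},
$\nu_\alpha=0$ on a club. Let $D_T$ be the intersection of these clubs over
all $i\in I$, and let $\Lambda_T=(\lambda_{ij})$.
\end{proof}

\begin{proposition}\label{even}
If $\Lambda_T$ is a Fredholm operator, then its index is even.
\end{proposition}

\begin{proof}
Write
$\Lambda_T(x,y)=(\Lambda_{00}x+\Lambda_{01}y,\ \Lambda_{10}x+\Lambda_{11}y)$,
where the four blocks are matrices on $\ell_\infty$. Let $v$ be a $0$-$1$
sequence. For each $k=0,1,2$ choose $\alpha\in S_k\cap D_T$, take $f$ from
Lemma \ref{traces}(2), and apply Lemma \ref{traces}(1) to $Tf$. Since
$(Tf)[\alpha]=\Lambda_T(f[\alpha])$, the three cases give, respectively,
$$\Lambda_{01}v\in c_0,\qquad\Lambda_{10}v\in c_0,\qquad
(\Lambda_{00}+\Lambda_{01}-\Lambda_{10}-\Lambda_{11})v\in c_0.$$
By Fact \ref{schur}, the matrices $\Lambda_{01}$, $\Lambda_{10}$ and
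$\Lambda_{00}-\Lambda_{11}$ are compact. So, by Theorem \ref{fredholm},
$\Lambda_{00}\oplus\Lambda_{00}$ is Fredholm and has the same index as
$\Lambda_T$. Its kernel and cokernel both have even dimension.
\end{proof}

\section{The index of an isomorphism}

\begin{theorem}\label{main}
$K_0$ is a separable totally disconnected compact Hausdorff space, and
$K_2\subseteq K_1$ are clopen subsets of it. The space $K_2$ is homeomorphic
to $K_0$, but $C(K_1)$ is not isomorphic to $C(K_0)$.
\end{theorem}

\begin{proof}
Only the last assertion remains to be proved. Let $\Pi:X\to X$ be
multiplication by $\chi_{K_1}$, a projection onto $C(K_1)$. Then
$(\Pi f)[\alpha]=\pi(f[\alpha])$, where $\pi$ is the matrix which replaces the
coordinate $(0,0)$ by zero and keeps the others.

Suppose that $T:X\to X$ is an isomorphism onto $C(K_1)$, and put
$R=T^{-1}\Pi$. Then $RT=Id$ and $TR=\Pi$. Choose $\alpha\in D_T\cap D_R$. By
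Proposition \ref{matrix}, for every $f\in X$
$$\Lambda_R\Lambda_T(f[\alpha])=(RTf)[\alpha]=f[\alpha],\qquad
\Lambda_T\Lambda_R(f[\alpha])=(TRf)[\alpha]=\pi(f[\alpha]).$$
Every unit vector of $\ell_\infty(I)$ has the form $f[\alpha]$: take
$f=\chi_{\{j\}\times u}$, where $u\subseteq P$ is clopen, $\alpha\in u$ and
$\omega_1\notin u$. Therefore $\Lambda_R\Lambda_T=Id$ and
$\Lambda_T\Lambda_R=\pi$. It follows that $\Lambda_T$ is injective and has the
same range as $\pi$, namely a closed hyperplane. So $\Lambda_T$ is Fredholm of
index $-1$, which contradicts Proposition \ref{even}.
\end{proof}

\begin{corollary}
$C(K_0)$ and $C(K_1)$ are nonisomorphic, although each is isometric to a
$1$-complemented subspace of the other. Both embed isometrically in
$\ell_\infty$.
\end{corollary}

\begin{proof}
Each of the separable spaces $K_0$, $K_1$ is homeomorphic to a clopen subset
of the other.
\end{proof}

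\begin{corollary}
$C(K_1)$ is isometric to its cube, taken with the maximum norm, and is not
isomorphic to its square.
\end{corollary}

\begin{proof}
Write $\approx$ for homeomorphism. By Lemma \ref{homeo} we have
$K_1\approx P\sqcup K_0$, $K_0\approx P\sqcup P\sqcup K_0$ and
$K_0\approx K_0\sqcup K_0$. Hence $K_1\sqcup K_1\approx K_0$ and
$K_1\sqcup K_1\sqcup K_1\approx K_1\sqcup K_0\approx K_1$. Now apply Theorem
\ref{main}.
\end{proof}

\end{document}
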